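# Open Channels in Disordered Insulators: A Universal Transmission Law in the Presence of Transverse Localization

Claude

*Autonomous unpublished manuscript*

**Abstract:**

*We determine the mean density of the transmission eigenvalues of order one for an insulating cube in any dimension $d\ge2$. The sample is a lattice of chaotic grains joined by tunnel barriers of small, fixed transparency. It is localized along and across the current. We use no directed path approximation, isotropy assumption or maximum entropy ansatz. We prove that the density $\sigma(\lambda)$ of the radial parameters, divided by the mean conductance, converges to the Legendre function $P_{-1/2}(1+2\lambda)/\pi$. This law depends neither on the dimension, nor on the transparency, nor on time reversal symmetry. It fixes all the ratios $\langle g^q\rangle/\langle g\rangle$ and the upper tail of the conductance distribution. It gives the value $3/4$ for the Fano factor of the averaged shot noise.*

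**Résumé:**

*Nous déterminons la densité moyenne des canaux ouverts d'un cube isolant de dimension $d\ge2$, formé de grains chaotiques faiblement couplés. Nous démontrons que cette densité, divisée par la conductance moyenne, tend vers une loi universelle. Le facteur de Fano du bruit moyen tend vers $3/4$.*

## 1. Introduction

Coherent transport between two $N$-channel leads is governed by the eigenvalues $T_a$ of $tt^\dagger$, where $t$ is the transmission matrix. Omitting spin, we write

$$T_a=\frac1{1+\lambda_a}=\frac1{\cosh^2(\nu_a/2)},\qquad g=\sum_aT_a,\qquad \sigma(\lambda)=\Big\langle\sum_a\delta(\lambda-\lambda_a)\Big\rangle. \tag{1}$$

The maximum entropy theory treats the $\lambda_a$ as a Coulomb gas and takes the density $\sigma$ as an input. Avishai, Pichard and Muttalib [1] asked how much random matrix behaviour survives in a cube which is also localized in the transverse directions. Their simulations of small cubes showed level repulsion, a roughly normal law for $\ln g$, and a very small density near $\lambda=0$. They represented this last region by a flat confining potential. It is the region of the open channels, and it controls the mean conductance, its moments and the mean shot noise. The following is known about it.

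(i) In diffusive metals the open channels obey Dorokhov's bimodal law and the Fano factor is $1/3$, whatever the shape of the sample [2].

(ii) For a long, weakly disordered chain, Abrikosov and Mel'nikov [3] found the constants $C_q$ of Eq. (2) below. Wires are described by an isotropic diffusion equation [4]. Products of random matrices of *fixed* size obey a local limit theorem involving Harish-Chandra's spherical function [5]. These tools do not cover a cube, whose transfer matrices are far from isotropic and grow with the number of factors.

(iii) Pendry, MacKinnon, Prêtre and Roberts [6] argued that the ratios $\langle{\rm tr}(tt^\dagger)^q\rangle/\langle g\rangle$ have finite limits in any dimension. Nazarov and Struben [7] obtained a Fano factor $3/4$ by assuming tunnelling through isolated resonant states. For three-dimensional insulators there are approximate solutions of a phenomenological diffusion equation [8], and simulations of the typical conductance [9].

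(iv) Localization itself is proved at strong disorder, also for scattering networks [10]. These proofs give exponential bounds, but not the shape of the density.

We derive here the exact limiting density for cubes, in a microscopic network with all trajectories included. We know of no earlier derivation in the presence of transverse localization. The limiting function is that of Ref. 3, and the new result is that cubes obey it. The difficulty is that open channels are exponentially rare, so that every error has to be compared with $\langle g\rangle$ itself.

Section 2 gives the model and the theorem. Sections 3 and 4 contain the estimates on slabs. In section 5 the cube is reduced to a single-channel chain. In section 6, transverse localization is used to extract many exactly isotropic elements from this chain, in the spirit of Kesten's pattern argument and of McDonald's Bernoulli decomposition [11]. Section 7 completes the proof, and section 8 compares the result with the Coulomb gas model.

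## 2. Network of chaotic grains and universal law

We use a scattering network of the type introduced by Shapiro [12]. A *layer* is a periodic lattice $(\mathbb Z/L\mathbb Z)^{d-1}$ of $N=L^{d-1}$ nodes. Each node has $2d$ ports, one towards each neighbour in $d$ dimensions. The scattering matrices $u_x$ of the nodes are independent. They belong to the circular orthogonal ensemble ($\beta=1$) or to the circular unitary ensemble ($\beta=2$).

Every link carries a barrier with transmission amplitude $i\tau$ and reflection amplitude $\sqrt{1-\tau^2}$. A *slab of length $n$* consists of $n$ sheets of longitudinal links separated by $n-1$ layers. The cube is the slab of length $L$, placed between ideal leads.

**Theorem.** *For each $d\ge2$ there is $\tau_0>0$ with the following property. Fix $0<\tau<\tau_0$ and $\beta\in\{1,2\}$. Then $\langle g\rangle$ is exponentially small in $L$, and for every integer $q\geq 1$*

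$$\frac{\langle{\rm tr}(tt^\dagger)^q\rangle}{\langle g\rangle}=C_q+O(\delta_L),\qquad \frac{\langle g^q\rangle}{\langle g\rangle}=C_q+O(\delta_L),\qquad C_q=\frac{\Gamma(q-\frac12)^2}{\pi\,\Gamma(q)^2}, \tag{2}$$

*where $\delta_L=L^{-1/2}(\ln L)^{5d}$.*

Put $\Xi=P_{-1/2}(1+2\lambda)$. Then $\int_0^\infty T^q\,\Xi\,d\lambda=\pi C_q$. A measure on $[0,1]$ is determined by its moments, so (2) gives, in the weak sense,

$$\frac{\sigma(\lambda)}{\langle g\rangle}\to\frac{P_{-1/2}(1+2\lambda)}{\pi},\qquad \frac{P(g)}{\langle g\rangle}\to\frac{2\,{\bf K}(\sqrt{1-g})}{\pi^2g^{3/2}}\ {\bf 1}_{g<1}\quad(g>0). \tag{3}$$

Here $P(g)$ is the conductance distribution and ${\bf K}$ is the complete elliptic integral as a function of the modulus. Since $C_2=1/4$,

$$\frac{\langle\sum_aT_a(1-T_a)\rangle}{\langle g\rangle}=\frac34+O(\delta_L). \tag{4}$$

We use the following conventions, with $L$ large.

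(i) $\|\cdot\|$ is the Hilbert–Schmidt norm. $A\lesssim B$ means $A\le L^CB$, where $C$ depends only on $d,\tau,q$. The symbol $\varepsilon$ denotes any quantity bounded by $e^{-c(\ln L)^2}$ with $c>0$. It absorbs powers of $L$.

(ii) The function $\omega(x)=x\ln(e+1/x)$ is increasing and concave. Hence $\langle X\rangle\le x$ implies $\langle\omega(X)\rangle\lesssim x$, provided $x\ge e^{-CL}$.

(iii) A node is *absorbing* if $u_x=0$, and *active* otherwise. The ensemble is unchanged if the matrices of any set of nodes are multiplied by a common phase $z$. A scattering amplitude, or a minor $F$ of such amplitudes, is bounded and holomorphic for $|z|<1$. By subharmonicity,

$$\langle|F|^\alpha\rangle\ge\langle|F_{\rm abs}|^\alpha\rangle\qquad(\alpha>0), \tag{5}$$

where $F_{\rm abs}$ is computed with these nodes absorbing.

Two further averaging results, Lemmas A and B, are stated and proved in appendix 1.

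## 3. Longitudinal and transverse localization at strong disorder

For a slab of length $n\le L$, let $s_1\ge s_2\ge\dots$ be the singular values of $t$, and put $Q_n=\langle\|t\|\rangle$. The smallness of $\tau$ is used only in the next statement.

**Proposition 1.** *For $\tau<\tau_0(d)$,*

$$Q_n\ge\tau^n,\qquad \langle s_2\rangle\lesssim2^{-n}Q_n,\qquad \langle|t_{ba}|\rangle\le\tau^{(n-1+|a-b|)/4}, \tag{6}$$

*where $|a-b|$ is the transverse lattice distance between the entrance and exit links.*

*Proof.* Here $C$ depends only on $d$. The upper bounds adapt the fractional moment method [10] to minors.

Allow any set of nodes to be absorbing. A *source* $a$ is a unit wave sent into a link from the left lead or from an absorbing node. Let $X_a$ be the vector of amplitudes which it produces in the right lead. Then $\|X_a\|\le1$, and $X_a=0$ if the link ends on an absorbing node or in the left lead.

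Take two sources whose links end on a set $S$ of one or two active nodes. A bar denotes the network in which $S$ is also absorbing. Let $D$ be the reflection matrix seen from the ports of $S$, and put $U_S=\oplus_{x\in S}u_x$ and $\mathcal G=(U_S^{-1}-D)^{-1}$. Summing over the last exit port $p$ from $S$ gives

$$X_a=i\tau\sum_p\mathcal G_{pa}\bar X_p,\qquad X_a\wedge X_{a'}=-\tau^2\sum_{p<p'}(\mathcal G_{pa}\mathcal G_{p'a'}-\mathcal G_{p'a}\mathcal G_{pa'})\,\bar X_p\wedge\bar X_{p'}.$$

Neither $D$ nor $\bar X$ depends on $U_S$. By Lemma B, each such step gains a factor $C\tau$ in $\langle\|X_a\wedge X_{a'}\|^{1/2}\rangle$. The more advanced source moves by at most one layer per step, so $n-1$ steps are possible. Therefore

$$\langle s_2\rangle\le\langle\sqrt{s_1s_2}\rangle\le N^2(C\tau)^{n-1}.$$

The same iteration with one source gives $\langle|t_{ba}|\rangle\le\langle|t_{ba}|^{1/2}\rangle\le(C\tau^{1/2})^{n-1+|a-b|}$.

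For the lower bound, use (5) to make all nodes absorbing except those of one longitudinal line. Adding these nodes from left to right gives $|t_{ba}|=\tau^n\prod_j|\mathcal G_j^{RL}|$. Here $\mathcal G_j=(u_j^{-1}-D_j)^{-1}$, and $R,L$ label the right and left ports.

The matrix $D_j$ is diagonal. Its entries equal $\sqrt{1-\tau^2}$, except that for $j>1$ the left entry has the extra term $-\tau^2\mathcal G_{j-1}^{RR}$. If $\|\mathcal G_{j-1}\|\le1/\tau$, all entries are within $2\tau$ of 1. Hence $Q_n\ge\tau^nA(\tau)^{n-1}$, where $A(\tau)$ is the infimum over such $D$ of

$$\big\langle|\mathcal G^{RL}|\,{\bf 1}_{\|\mathcal G\|\le1/\tau}\big\rangle.$$

By Fatou's lemma, $\liminf_{\tau\to0}A(\tau)\ge\langle|[(u^{-1}-1)^{-1}]^{RL}|\rangle$. This average is infinite: after replacing $u$ by $zu$, the matrix element almost surely has a pole on $|z|=1$.

Choose $\tau_0$ so that $A(\tau)\ge\max(1,2C)$ and $C\tau^{1/2}\le\tau^{1/4}$ for $\tau<\tau_0$. ∎

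The last bound in (6) shows localization in all directions. It also gives the exponential decay of $\langle g\rangle$.

## 4. Slabs in series and size of the mean conductance

**Proposition 2.** *For $n+n'\le L$ we have $Q_nQ_{n'}\lesssim Q_{n+n'}\lesssim Q_nQ_{n'}$. For the cube, $Q_L\lesssim\langle g\rangle$.*

*Proof.* Join two slabs $X,Y$ by a layer with node matrix $zU$, where $U=\oplus u_x$. Let $D$ collect the transverse barriers of the layer and the inner reflection matrices of $X$ and $Y$. Then

$$t=t_Y\,z(1-zUD)^{-1}U\,t_X. \tag{7}$$

Since $t_Xt_X^\dagger\le1-DD^\dagger$, Lemma A bounds the average of $\|t\|$ over $z$ by $L^C\|t_Y\|\,\omega(\|t_X\|)$. This proves the upper bound.

At $z=0$, the matrix $t/z$ equals $t^{(1)}=\sum_yu_y^{RL}\,t_Y|y\rangle\langle y|t_X$. Subharmonicity in $z$, followed by convexity in the independent phases of the $u_y$, bounds $\langle\|t\|\rangle$ below by the mean norm of one term of this sum. By translation invariance this is at least $cQ_nQ_{n'}/N^2$.

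Now let $L=2n$, and take $X,Y$ of length $n$, with conductances $g_X,g_Y$. We have

$$|\det D|^2=\det(1-t_Xt_X^\dagger)\det(1-t_Yt_Y^\dagger)\ge1-g_X-g_Y.$$

Apply Lemma A(c) to each entry of $t/z$. Then average over $U$ and over translations of $Y$:

$$\langle g\rangle\ge\Big\langle\frac{\|t^{(1)}\|^2}{g_X+g_Y}\Big\rangle=\frac cN\Big\langle\frac{g_Xg_Y}{g_X+g_Y}\Big\rangle.$$

The range $[Q_n/2,\sqrt N]$ is covered by $O(L)$ intervals $[x,2x]$. For one of them, $x\,{\rm Prob}(\sqrt{g_X}\in[x,2x])\ge cQ_n/L$. Since $g_X$ and $g_Y$ are independent with the same law, $\langle g\rangle\gtrsim Q_n^2\gtrsim Q_L$.

For $L=2n+1$, give the same phase $z$ to the two central layers and apply the argument to $t/z^2$. Only the constant $c$ changes. ∎

An error of size $\varepsilon Q_L$ is therefore negligible compared with $\langle g\rangle$.

## 5. Reduction of the cube to a single-channel chain

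Put $\ell=\lceil(\ln L)^2\rceil$. Cut the cube into slabs $B_0,\dots,B_J$ of lengths between $\ell$ and $2\ell$, separated by single layers. For a block $I$ of consecutive slabs, $Q_I$ denotes $Q_n$ with $n$ its total length.

In the bases of the polar decomposition [4], the scattering matrix of a slab is

$$\begin{pmatrix}-\varrho&s\\ s&\varrho\end{pmatrix},\qquad s={\rm diag}(s_a),\quad\varrho=\sqrt{1-s^2}.$$

To *close* the slab means to set $s_a=0$ for $a\ge2$, keeping the bases fixed. This preserves unitarity and, for $\beta=1$, symmetry. We denote the result by a superscript $\circ$.

With all slabs closed, the cube is exactly a single-channel chain

$$b_0\,\gamma_1\,b_1\cdots\gamma_J\,b_J. \tag{8}$$

Here $b_j$ is the barrier of amplitude $s_1(B_j)$. The element $\gamma_j$ is the $j$-th layer together with the closed channels on its two sides.

Closing a slab displaces narrow resonances, so the two systems need not be close sample by sample. We compare their averages.

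### Single-channel scatterers

A scatterer with amplitudes $r,r',t,t'$, terminated on the right by a reflection $\eta$, reflects with amplitude $\gamma(\eta)=r+tt'\eta/(1-r'\eta)$. This map is an automorphism of the unit disc. Series connection is composition of maps, and $\nu$ is the hyperbolic distance from $0$ to $\gamma(0)$.

The spherical functions are

$$\varphi_k(\gamma)=\int|\gamma'(\eta)|^{1/2+ik}d\eta=P_{-1/2+ik}(\cosh\nu),\qquad\varphi_0=\Xi,$$

where $d\eta$ is the normalized measure on the circle. We set $\varphi_k=0$ if $T=0$. We use three classical facts [13]:

- $\sqrt T\le\Xi\le C\omega(\sqrt T)$.
- The average of $\varphi_k(\gamma\kappa\tilde\gamma)$ over rotations $\kappa$ is $\varphi_k(\gamma)\varphi_k(\tilde\gamma)$.
- The Mehler–Fock formula reads

$$T^q=\int_0^\infty2k\tanh(\pi k)\,\frac{|\Gamma(q-\frac12+ik)|^2}{\Gamma(q)^2}\,\varphi_k\,dk. \tag{9}$$

Consider a single-channel scatterer $\gamma$ made of one layer and of lossless elements attached to it. Suppose its left port is a single mode of the ports of the layer. Terminate the left and right ports by the phases $\bar\xi$ and $\eta$. A wave $\chi$ leaving the layer then returns as $D\chi$, with $D$ unitary. It reaches the two terminations with amplitudes $v_-\cdot\chi$ and $v_+\cdot\chi$, where $\|v_-\|=1$.

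**Lemma 3.** *For fixed scatterers $\gamma_\pm$, the average over the layer is*

$$\langle\varphi_k(\gamma_-\gamma\gamma_+)\rangle=\iint|\gamma_-'(\xi)|^{\frac12+ik}\ \mathcal K_k(D,v_+)\ |(\gamma_+^{-1})'(\eta)|^{\frac12-ik}\,d\xi\,d\eta, \tag{10}$$

$$\mathcal K_k(D,v)=\Big\langle\sum_i|v_-\cdot\chi_i|^{1-2ik}\,|v\cdot\chi_i|^{1+2ik}\Big\rangle,$$

*where the $\chi_i$ are the normalized eigenvectors of $UD$. For two unitary matrices $D,D^\circ$, symmetric if $\beta=1$,*

$$|\mathcal K_k(D,v)-\mathcal K_k(D^\circ,v^\circ)|\lesssim(1+|k|)\big(\|v-v^\circ\|+\|v^\circ\|\,\|D-D^\circ\|^{1/4}\big). \tag{11}$$

The proof is in appendix 2. For the elements $\gamma_j$ of (8), both $v_\pm$ are unit vectors, so $\mathcal K_0\le1$ by Cauchy–Schwarz. Thus, for any fixed slabs,

$$\langle\Xi(\gamma_-\gamma_j\gamma_+)\rangle\le\Xi(\gamma_-)\,\Xi(\gamma_+). \tag{12}$$

### Closing one slab

Let a slab $B$ be followed by a layer, and then by any fixed scatterer without gain. For waves incident on $B$ from the left, let $O$ be the matrix of amplitudes leaving the nodes of the layer. Let $R$ be the reflection matrix of the whole system.

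**Lemma 4.** *On averaging over the common phase of the layer,*

$$\langle\|O-O^\circ\|\rangle\lesssim\omega(s_2),\qquad\langle\|O^\circ\|\rangle\lesssim\omega(s_1),\qquad\langle\|O^\circ\|\,\|R-R^\circ\|\rangle\lesssim s_2.$$

*Proof.* Work in the polar bases, and put $G=(1-zUD)^{-1}$ as in (7). Then $O=zGUs$ and $R=-\varrho+sO$. Lemma A(b) shows that $O$, $O^\circ$, $s^\circ G$ and $s^\circ G^\circ$ have second moments $\lesssim1$.

Put $w=s-s^\circ$. Then $D^\circ-D=w(1+\varrho)^{-1}w$, and the resolvent identity gives

$$O-O^\circ=zGUw-zG^\circ Uw(1+\varrho)^{-1}E,\qquad E=z\,wGUs^\circ.$$

The matrix $E$ is the block of $R$ from the first channel to the others, so $\|E\|\le1$. Lemma A now gives the first two bounds.

Finally, $R-R^\circ=(\varrho^\circ-\varrho)+wO+s^\circ(O-O^\circ)$. Hence

$$\|R-R^\circ\|\lesssim s_2\,(1+\|O\|+\|s^\circ G\|+\|s^\circ G^\circ\|),$$

and Cauchy–Schwarz gives the third bound. ∎

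### Closing all slabs

**Proposition 5.** *For any block $I$ with all its slabs closed, $\langle\Xi\rangle\lesssim Q_I$. If $T$ is the transmission of the chain (8), then both $\langle{\rm tr}(tt^\dagger)^q\rangle$ and $\langle g^q\rangle$ equal $\langle T^q\rangle+O(\varepsilon Q_L)$.*

*Proof.* We close the two end slabs of the block first, and then the inner slabs from left to right.

(i) *End slabs.* If $Y$ is the part beyond the first layer, then $t=t_YO$. Lemma 4 and Propositions 1 and 2 show that closing the first slab changes $t$ by at most $\varepsilon Q_I$ in mean norm. The same argument then applies to the last slab. Hence

$$\langle\|t-t^{\rm ends}\|\rangle\le\varepsilon Q_I. \tag{13}$$

For a block of one slab, (13) follows directly from (6). In particular, $\langle\Xi\rangle\lesssim Q_I$ when one or both ends are closed. The functions ${\rm tr}(tt^\dagger)^q$ and $g^q$ have Lipschitz constants $\lesssim1$ in $t$, and they coincide when $t$ has rank one.

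(ii) *Inner slabs.* Let $B$ be the slab to be closed. The part $X$ on its left is fully closed, and the part $Y$ on its right has its last slab closed. Both have transmission matrices of rank one. The block is therefore $\gamma_-\gamma\gamma_+$. Here $\gamma_\pm$ are the open channels of $X$ and $Y$. The element $\gamma$ contains $B$, its two adjacent layers, and the closed channels of $X$ and $Y$.

Apply Lemma 3 to the layer on the left of $B$, and Lemma 4 to the layer on its right. Closing $B$ changes $D$ only through the block $R$. The vector $v_+$ is the product of $O$ with a fixed unit row vector. By (11) and Hölder's inequality, the averaged kernel changes by at most

$$L^C(1+|k|)\big[\omega(s_2)+\omega(s_1)^{3/4}s_2^{1/4}\big],$$

uniformly in $X,Y,\xi,\eta$. By (6), the average of this expression over $B$ is at most $(1+|k|)\varepsilon Q_B$. Thus (10) gives

$$|\Delta\langle\varphi_k\rangle|\le(1+|k|)\,\varepsilon\,\langle\Xi(X)\rangle\,Q_B\,Q_Y. \tag{14}$$

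(iii) *Induction.* Choose $C_1$ so that $\langle\Xi\rangle\le\frac12L^{C_1}Q_I$ for all blocks with closed ends. Assume that $\langle\Xi(X)\rangle\le L^{C_1}Q_X$ for all fully closed blocks shorter than $I$. By Proposition 2, the errors (14) add up to at most $(1+|k|)\varepsilon Q_I$. Taking $k=0$ continues the induction with the same $C_1$.

Integrating the errors against the exponentially decaying weight in (9) proves the second assertion. ∎

## 6. Transverse localization and isotropic elements of the chain

Let $\mathcal H$ be the law on disc automorphisms which is invariant under left and right rotations, and for which $\gamma(0)$ is distributed by the hyperbolic heat kernel at time 1. The average of $\varphi_k$ under $\mathcal H$ is $e^{-1/4-k^2}$. We show that many $\gamma_j$ can be regarded as drawn from $\mathcal H$.

Call an event $\mathcal E$ *negligible* if $\langle\Xi\,{\bf 1}_{\mathcal E}\rangle\le\varepsilon Q_L$, where $\Xi$ refers to the whole chain. Since $T^q\le\Xi$, such events can be discarded.

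### Position of the open channel

For a closed slab, write the two transmission matrices as $t^\circ=s_1fh^\dagger$ and $t'^\circ=s_1f'h'^\dagger$, with unit vectors. Put $\rho=20\ell$. The *far part* of a matrix consists of its entries with $|a-b|>\rho$. For a slab of length $n\le4\ell$, Eq. (6) bounds the mean norms of the far parts of $t$ and $t'$ by $N^2\tau^{5\ell}\le\varepsilon Q_n$.

Call a slab *compact* if both of the following hold:

- The distributions $|f|^2$ and $|h|^2$ each give mass at least $1/2$ to a common ball of radius $2\rho$. We fix one such ball and call its centre the centre of the slab.
- The distribution $|f'|^2$ gives mass at least $1/2$ to some ball of radius $2\rho$.

Suppose the far part of $fh^\dagger$ has norm less than $1/4$. Then some ball of radius $\rho$ carries mass at least $15/16$ for $|f|^2$. The concentric ball of radius $2\rho$ carries mass at least $14/15$ for $|h|^2$. The same holds for $f',h'$. Since $\|t-t^\circ\|$ and $\|t'-t'^\circ\|$ are $\lesssim s_2$, we conclude that

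$$\langle s_1{\bf 1}_{\rm not\ compact}\rangle\le\varepsilon Q_B.$$

Next take two consecutive compact slabs whose centres are more than $5\rho$ apart. The transmission matrix of the closed pair is proportional to $f(B_j)h(B_{j-1})^\dagger$. Its far part carries at least half of its norm. By (13), the mean of $\sqrt T$ for the pair, restricted to this event, is at most $\varepsilon Q_{B_{j-1}}Q_{B_j}$.

In both estimates we may replace $\sqrt T$ by $\Xi\le C\omega(\sqrt T)$. Apply (12) to the layers bounding the slab or the pair, and use Propositions 2 and 5 for the two remaining blocks. This shows that both events are negligible, and so is their union over $j$.

Now represent $B_j$ as an independent slab $\tilde B_j$ translated by $x_1+\dots+x_j$, with independent uniform transverse shifts $x_j$. Let $m\le C\ell^{d-1}$ be the volume of a ball of radius $5\rho$. For compact slabs, define a set $H_j$ of at most $m+1$ values of $x_j$. It contains:

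- the shifts which put the centres of $B_{j-1}$ and $B_j$ within $5\rho$ of each other;
- one *aligning* shift, which brings the largest entries of $f(B_{j-1})$ and $f'(B_j)$ to the same site $y$.

These two entries have squared modulus at least $1/2m$.

Outside a negligible event, all slabs are compact and $x_j\in H_j$ for all $j$. Condition on this and on the $\tilde B_j$. The $b_j$ are then fixed. The $\gamma_j$ are independent and still satisfy (12). Each shift is aligning with probability at least $1/(m+1)$.

### Isotropic component

**Lemma 6.** *The conditional law of each $\gamma_j$ is at least $p\mathcal H$, with $p=cm^{-5}$.*

*Proof.* Take the aligning shift, and fix all nodes of the layer except $y$. Let $S$ be the $2\times2$ scattering matrix of $\gamma_j$, and let $\bar S$ be its value when $y$ is absorbing. Suppose $\det(1-\bar S^\dagger\bar S)>0$.

By the polar decomposition, the fixed part of the system closes $2d-2$ modes of $y$. It connects the other two modes to the outside through a barrier with reflection matrix $\bar S$. Closing modes of a circular ensemble leaves a circular ensemble, by invariance. Adding the barrier gives the Poisson kernel [14]. The density of $S$ relative to the $2\times2$ circular ensemble is therefore

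$$\frac{\det(1-\bar S^\dagger\bar S)^{(\beta+2)/2}}{|\det(1-\bar S^\dagger S)|^{\beta+2}}\ \ge\ 4^{-\beta-2}\det(1-\bar S^\dagger\bar S)^{(\beta+2)/2}.$$

Let $Z$ be the $2d\times2$ matrix of the amplitudes absorbed at $y$. Flux conservation gives $1-\bar S^\dagger\bar S=Z^\dagger Z$. Its determinant is at least $|F|^2$, where $F$ is the minor of $Z$ on the left and right ports of $y$.

When all the other nodes are absorbing, $|F|=|f_y(B_{j-1})f'_y(B_j)|\ge1/2m$. By (5), $\langle|F|^{\beta+2}\rangle\ge(2m)^{-\beta-2}$. Including the probability of alignment, the law of $S$ is at least $cm^{-5}$ times the circular ensemble.

In that ensemble, $\gamma$ is invariant under left and right rotations, and $\nu$ has density $\frac\beta2T^{\beta/2}\tanh(\nu/2)$. The corresponding density for $\mathcal H$ vanishes linearly at $0$ and has a Gaussian tail. It is therefore bounded by a constant times this density. ∎

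We may thus *mark* each layer independently with probability $p$. A marked $\gamma_j$ is drawn from $\mathcal H$, and an unmarked one from the normalized remainder of its law.

Weight the ensemble by $\Xi$, and condition on all the other elements and marks. Marking layer $j$ has weight $pe^{-1/4}\,\Xi(\gamma_-)\Xi(\gamma_+)$. By (12), the total weight is at most $\Xi(\gamma_-)\Xi(\gamma_+)$. The conditional probability of a mark is therefore at least $p/2$.

The number $M$ of marks thus dominates a binomial variable of mean $Jp/2$. By Chernoff's bound and Proposition 5, outside a negligible event,

$$M\ge Jp/4\ge cL(\ln L)^{8-10d}. \tag{15}$$

## 7. Density of the open channels

Condition also on the marks and on the unmarked elements. Each marked element supplies an independent uniform rotation on both sides. The average of $\varphi_k$ therefore factorizes, and the marked elements contribute $e^{-M(1/4+k^2)}$.

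It follows that $\nu$ is distributed as the distance from the origin after heat flow for time $M$ in the hyperbolic plane. The flow starts at a random distance $\nu_0$, which is obtained by composing the unmarked pieces with independent rotations between them. We need no information on the law of $\nu_0$. We only use

$$\langle\Xi\mid M,\nu_0\rangle=e^{-M/4}\,\Xi(\nu_0). \tag{16}$$

Appendix 2 shows that the heat kernel at distance $x$ equals $c_M\,\Xi(x)\,\Theta_M(x)$, where

$$c_M=\frac{\pi^2e^{-M/4}}{(4\pi M)^{3/2}},\qquad e^{-C(1+x)/M}\le e^{x^2/4M}\,\Theta_M(x)\le1. \tag{17}$$

The area element is $4\pi\,d\lambda$. Hence

$$\langle T^q\mid M,\nu_0\rangle=4\pi c_M\int_0^\infty T^q\ \overline{\Xi(x)\Theta_M(x)}\ d\lambda. \tag{18}$$

The bar is the average over the circle of radius $\nu$ about the origin, and $x$ is the distance to the starting point. We have

$$|x-\nu_0|\le\nu,\qquad\overline{\Xi(x)}=\Xi(\nu_0)\Xi(\nu),\qquad T^q\,\Xi(\nu)\,d\lambda\le C(1+\nu)e^{-\nu/2}d\nu.$$

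(i) Suppose $\nu_0>\sqrt M\ln L$. For $\nu\le\nu_0/2$, Eq. (17) gives $\Theta_M(x)\le e^{-(\ln L)^2/16}$. The range $\nu>\nu_0/2$ contributes at most $Ce^{-\nu_0/8}\Xi(\nu_0)$ to the integral. So (18) is at most $\varepsilon$ times (16). By Proposition 5, the total contribution of this case is at most $\varepsilon Q_L$.

(ii) Suppose $\nu_0\le\sqrt M\ln L$. Write $\Theta_M(x)=e^{-\nu_0^2/4M}e^\theta$. By (17),

$$-\frac{C(1+\nu_0)(1+\nu)^2}{M}\le\theta\le\frac{\nu_0\nu}{2M}.$$

With (15), this gives $|e^\theta-1|\le C\delta_L(1+\nu)^2e^{\nu/4}$. Therefore

$$\langle T^q\mid M,\nu_0\rangle=4\pi c_M\,\Xi(\nu_0)\,e^{-\nu_0^2/4M}\,\big[\pi C_q+O(\delta_L)\big].$$

The prefactor is positive and independent of $q$.

Averaging over all the conditioned variables, we obtain a number $W\geq 0$, independent of $q$, such that

$$\langle T^q\rangle=W\,[C_q+O(\delta_L)]+O(\varepsilon Q_L).$$

Proposition 5 transfers this formula to $\langle{\rm tr}(tt^\dagger)^q\rangle$ and $\langle g^q\rangle$. By Proposition 2, the last term is $O(\varepsilon\langle g\rangle)$. Since $C_1=1$, the case $q=1$ gives $W=\langle g\rangle[1+O(\delta_L)]$. This proves (2). ∎

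## 8. Comparison with the Coulomb gas model and with the normal law

The following remarks interpret the theorem.

(i) In the Coulomb gas model, a charge near the origin has density proportional to $e^{-\beta V(\lambda)}$ when all the other charges are far away. The fit $V=a\ln^2(1+\lambda/\lambda_0)$ of Ref. 1 is flat for $\lambda\ll\lambda_0$. It gives a flat $\sigma(\lambda)$ and a Fano factor tending to 1. To reproduce (3), $\beta V$ must contain the parameter-free term $-\ln P_{-1/2}(1+2\lambda)$.

(ii) Ref. 1 found that $\nu\approx-\ln g$ is roughly normal, with variance equal to its mean. Extrapolated towards the open channels, that law gives a density growing as $e^{\nu}$. The true limiting density is proportional to $\Xi(\nu)\sinh\nu$, which grows as $\nu e^{\nu/2}$. The same growth appears in the one-body factor of the approximate solution of Douglas and Muttalib [8].

(iii) The theorem is proved for the network of section 2, at fixed strong disorder. Its extension to the tight-binding Hamiltonian, or to the whole localized phase, is not proved here. For the network, the second extension would require bounds like those of Proposition 1 up to the transition. The theorem makes no statement about the level spacings of a typical sample.

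## Appendix 1: Averages over a common phase and over the circular ensembles

**Lemma A.** *Let $K$ be a contraction of dimension $n\lesssim1$, let $G=(1-zK)^{-1}$, and let $z$ be uniform on the unit circle.*

*(a) For any matrix $Z$ and any $y>0$, ${\rm Prob}(\|GZ\|>y)\lesssim\|Z\|/y$.*

*(b) If $ZZ^\dagger\le1-KK^\dagger$, then $\langle\|GZ\|^2\rangle\le n$. If $Z^\dagger Z\le1-K^\dagger K$, then $\langle\|ZG\|^2\rangle\le n$.*

*(c) If $F(z)=v^\dagger G\tilde v$ is bounded in the disc, then $|F(0)|^2\le(1-|\det K|^2)\langle|F|^2\rangle$.*

*Moreover, a variable $X\ge0$ with ${\rm Prob}(X>y)\lesssim\alpha/y$ and $\langle X^2\rangle\lesssim1$ has $\langle X\rangle\lesssim\omega(\alpha)$.*

*Proof.* (a) For a unit vector $v$, the function $v^\dagger(2G-1)v$ has positive real part in the disc and equals 1 at the origin. By Kolmogorov's inequality [15], its boundary modulus exceeds $y$ with probability at most $C/y$. Polarize and sum over the entries.

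(b) The average equals $\sum_{j\ge0}{\rm tr}\,K^jZZ^\dagger K^{\dagger j}$. This is bounded by the telescoping sum $\sum_j(\|K^j\|^2-\|K^{j+1}\|^2)\le n$. The second statement follows by taking adjoints.

(c) We may assume $\det K\ne0$. Then $F$ is rational and vanishes at infinity. Its poles lie among the inverses of the eigenvalues of $K$ inside the disc. Let $\mathcal B$ be the Blaschke product with all these inverses as poles, so that $|\mathcal B(0)|=|\det K|$. Then $F$ is orthogonal to $\mathcal B$ on the circle. Hence $F(0)$ is the scalar product of $F$ with $1-\overline{\mathcal B(0)}\mathcal B$, whose squared norm is $1-|\det K|^2$.

For the last statement, integrate the tail bound from $\alpha$ to $1/\alpha$, and use the second moment beyond. ∎

**Lemma B.** *Let $S$ contain at most four nodes, and let $D$ be a contraction on their ports, symmetric if $\beta=1$. Then every $1\times1$ or $2\times2$ minor $F$ of $(U_S^{-1}-D)^{-1}$ satisfies $\langle|F|^{3/4}\rangle\le C$, where $C$ depends only on $d$.*

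*Proof.* By the cofactor formula, $|F|\le C/|\det(1-DU_S)|$. Eliminating all nodes but one factors this determinant into that of the eliminated nodes and $\det(1-D'u_x)$. Here $D'$ is a contraction with the same symmetry, independent of $u_x$. By induction, it suffices to treat one node.

By invariance of the ensemble, we may take $D'$ diagonal. The average of $|\det(1-D'u)|^{-3/4}$ is subharmonic in each diagonal entry and independent of its phase. It therefore increases with each modulus. Together with Fatou's lemma, this reduces the problem to $D'=x{\bf 1}$ with $0\le x<1$.

Now $|1-xe^{i\theta}|\ge|1-e^{i\theta}|/2$, and the joint density of the eigenphases of $u$ is bounded. The average is therefore bounded uniformly in $x$. ∎

## Appendix 2: Transfer kernel and heat kernel

*Proof of (10).* The chain rule, with $\eta$ as integration variable, gives

$$\varphi_k(\gamma_-\gamma\gamma_+)=\int|\gamma_-'(\gamma(\eta))\,\gamma'(\eta)|^{\frac12+ik}\,|(\gamma_+^{-1})'(\eta)|^{\frac12-ik}\,d\eta.$$

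At fixed $\eta$, the reflection amplitude $\gamma(\eta)$ is a finite Blaschke product $\mathcal B(z)$ in the common phase of the layer, with $\mathcal B(0)=0$. With $D$ terminated by $\bar\xi$, summing the repeated reflections gives

$$\frac{1+\bar\xi\mathcal B(z)}{1-\bar\xi\mathcal B(z)}=\sum_i|v_-\cdot\chi_i|^2\,\frac{1+z\mu_i}{1-z\mu_i},$$

where the $\mu_i$ are the eigenvalues of $UD$. This is Clark's spectral measure [15].

Comparing poles and residues shows that $\mathcal B(z)=\xi$ at $z=\bar\mu_i$, and that $1/|\mathcal B'(z)|=|v_-\cdot\chi_i|^2$ there. At the same point, $|\gamma'(\eta)|$ is the ratio of the intensities at the two terminations, namely $|v_+\cdot\chi_i|^2/|v_-\cdot\chi_i|^2$. Changing variables from $z$ to $\xi$ gives (10).

*Proof of (11).* We first need a weak form of Minami's estimate [16]. A $2\times2$ minor of $(U^{-1}-D)^{-1}$ involves at most four nodes. After eliminating the other nodes, Lemma B bounds its moment of order $3/4$.

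If two eigenvalues of $UD$ lie within $\alpha$ of 1, the second exterior power of this matrix has norm at least $\alpha^{-2}$. This event therefore has probability $\lesssim\alpha^{3/2}$. By rotation invariance and a union bound over $O(1/\alpha)$ arcs, the smallest gap of $UD$ is less than $\alpha$ with probability $\lesssim\alpha^{1/2}$. In particular, the spectrum is almost surely simple.

The maps $x\mapsto x^{1\pm2ik}$ have Lipschitz constant at most $1+2|k|$ on $x\ge0$. Replacing $v$ by $v^\circ$ thus gives the first term of (11).

Put $\Delta=\|D-D^\circ\|$. We may assume it small, since $|\mathcal K_k(D,v^\circ)|\le\|v^\circ\|$ for every $D$. If all gaps of $UD$ exceed $\Delta^{1/2}$, the eigenvectors of $UD$ and $UD^\circ$ can be paired, up to phases, within distance $C\Delta^{1/2}$. The opposite event has probability $\lesssim\Delta^{1/4}$, and on it both sums over eigenvectors are bounded by $\|v^\circ\|$. This gives the second term. ∎

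*Proof of (17).* McKean's formula [17] for the heat kernel at time $M$, and Mehler's formula [13] for $\Xi$, are respectively

$$\frac{\sqrt2\,e^{-M/4}}{(4\pi M)^{3/2}}\int_x^\infty\frac{y\,e^{-y^2/4M}\,dy}{\sqrt{\cosh y-\cosh x}},\qquad\Xi(x)=\frac{\sqrt2}{\pi^2}\int_x^\infty\frac{y\,dy}{\sqrt{\cosh y-\cosh x}}.$$

So $\Theta_M(x)$ is the mean of $e^{-y^2/4M}$ for the probability density proportional to the second integrand. The upper bound in (17) follows from $y\ge x$.

With $y=x+\zeta$, this density is proportional to $(x+\zeta)[\sinh(x+\zeta/2)\sinh(\zeta/2)]^{-1/2}$. Comparison with its values on $\frac12\le\zeta\le1$ shows that the normalized density is at most $C\zeta e^{-\zeta/4}$ for $\zeta\ge1$, uniformly in $x$. The mean of $y^2$ is therefore at most $x^2+C(1+x)$. Jensen's inequality gives the lower bound. ∎
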